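# The sharp observation time for learning the network of a stochastic differential equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bento, Ibrahimi and Montanari proved that learning the sign pattern of a $p$-dimensional linear SDE takes time $\Omega(\log p)$ for sparse systems and $\Omega(p)$ for dense ones. We locate the minimax threshold. Suppose the drift matrix is stable, has norm at most $L$, and has at most $k$ nonzero entries per row, each of size at least $a$. Then the threshold is
$$\frac{4L}{a^2}\Big(\sqrt{2\log p}+\sqrt{\log (pk)}\Big)^2$$
up to a factor between $1-2a/L-o(1)$ and $1+a/L+o(1)$. This holds from bounded $k$ to $k=p$, without incoherence or symmetry assumptions. Below the threshold the minimax error tends to one. Dense systems require time of order $p\log p$, rather than $p$. The lower bounds follow from a new general converse for nonlinear SDEs.

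## 1. Introduction

We observe a stationary solution of
$$dx(t)=Ax(t)\,dt+db(t),\qquad 0\le t\le T,$$
where $b$ is a standard Brownian motion in $\mathbb R^p$. The goal is to recover $\operatorname{sign}(A)\in\{0,\pm1\}^{p\times p}$. Let $\mathcal A=\mathcal A(p,k,a,\rho,L)$ be the class of matrices satisfying:

- **(A1)** Each row has at most $k$ nonzero entries.
- **(A2)** Each nonzero entry has absolute value at least $a$.
- **(A3)** $(A+A^\top)/2\preceq-\rho I$.
- **(A4)** The operator norm satisfies $\|A\|\le L$.

Conditions (A1)–(A3) define the sparse class of [1]. Some condition like (A4) is needed for the minimax time to be finite: for fixed $T$, the path laws for $-dI$ and $-dI+a\mathbf e_2\mathbf e_1^\top$ merge as $d\to\infty$. The sparse ensemble used in [1] has norm $\rho+O(a\sqrt k)$. Conditions (A2) and (A4) allow at most $L^2/a^2$ nonzero entries per row, so we may assume $k\le L^2/a^2$.

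The minimax error, which is nonincreasing in $T$, is
$$R(T)=\inf_{\widehat M}\sup_{A\in\mathcal A}\mathbb P_A\big(\widehat M\ne\operatorname{sign}(A)\big).$$

### Previous results

Bento, Ibrahimi and Montanari [1] obtained a general lower bound from Fano's inequality and the Kadota–Zakai–Ziv identity. They deduced that $R(T)<1/2$ requires
$$T\ge C(k)\max\{\rho/a^2,1/a\}\log p,$$
with an unspecified constant $C(k)$. For dense matrices with entries of order $p^{-1/2}$, they obtained $T=\Omega(p)$ and announced matching upper bounds.

The sparse upper bound in [2] and in the journal version [3] is
$$\frac{2\cdot10^4\,k^2(k\rho^{-2}+a^{-2})}{\alpha^2\rho\,C_{\min}^2}\log\frac{4pk}{\delta}.$$
Here $\delta$ is the error probability, $C_{\min}$ is a restricted eigenvalue, and $\alpha$ is the margin in an additional irrepresentability assumption.

In discrete time, [4] obtains order $k^2a^{-2}\log p$ under incoherence, and [5] gives sign recovery guarantees without irrepresentability. For symmetric systems, [6] attains fixed entrywise accuracy from $O(\log p)$ observations. Rates for estimating a sparse Ornstein–Uhlenbeck drift in norm appear in [7–9], and numerical converses for edge error rates appear in [10]. To my knowledge, no sharp threshold for exact recovery has been established in this model.

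### New results

Define
$$T_*=\frac{4L}{a^2}\Big(\sqrt{2\log p}+\sqrt{\log(pk)}\Big)^2 .$$

**Theorem 1 (threshold).** Fix $0<\rho<L$ and $\epsilon>0$. Let $p\to\infty$, and let $a$ and $k$ depend on $p$ arbitrarily, subject to
$$0<a\le (L-\rho)/4,\qquad 2\le k\le\min\{p,L^2/a^2\}.$$

1. If $T\le(1-2a/L-\epsilon)T_*$, then $R(T)\to1$.
2. If $T\ge(1+a/L+\epsilon)T_*$, then $R(T)\to0$.
3. Both statements remain true when $\rho\to0$, provided $k\log(L/\rho)=o(\log p)$.

The threshold is therefore exactly $(1+o(1))T_*$ whenever $a/L\to0$, which is automatic if $k\to\infty$. When $a/L$ is fixed, a gap remains, but the ratio of the two bounds is at most $5/2$ as $\epsilon\to0$.

Taking $L=\rho+4a\sqrt k$ gives the sparse bound of [1] with $C(k)=23$, and with error tending to one. The upper bound shows that the powers of $k$ and $1/\rho$ in [2, 3], and the irrepresentability assumption, are not intrinsic to the problem.

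For $k=p$ and $a=\underline a/\sqrt p$, the threshold is $32Lp\log p/\underline a^2$. The dense class stated in [1] forbids zero entries, so we also treat that version. Its entry bounds must be read off the diagonal, since otherwise the class is empty for large $p$.

**Theorem 2 (dense systems).** Fix $\epsilon,\rho>0$, $0<\underline a\le\overline a$ and $L>\rho+4\underline a$. Replace (A1)–(A2) by $\underline a\le\sqrt p\,|A_{ij}|\le\overline a$ for all $i\ne j$. Then
$$R(T)\to1\ \text{ if }\ T\le(8-\epsilon)\frac{L-4\underline a}{\underline a^2}\,p\log p,
\qquad
R(T)\to0\ \text{ if }\ T\ge(8+\epsilon)\frac{L}{\underline a^2}\,p\log p.$$

Thus the dense lower bound of [1] improves by a factor $\log p$, and this order is optimal.

Both converses come from a general result. Consider
$$dx=F(x;A)\,dt+db,$$
where $A$ is a random parameter in a finite set and each $F(\cdot;A)$ is globally Lipschitz. The pair $(A,x(0))$ may have any law independent of $b$. Write $\pi_0$ for the posterior of $A$ given $x(0)$. No stationarity is assumed.

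**Theorem 3 (general strong converse).** Consider a sequence of such problems, with deterministic $n\to\infty$, $0\le h=O(\log n)$ and $0\le\delta=o(\log n)$. Fix $c,\epsilon\in(0,1)$. Choose rival parameters $A^1,\dots,A^n$ as functions of $(A,x(0))$, and put $g_e=F(\cdot;A^e)-F(\cdot;A)$. Suppose that, with probability tending to one:

- **(a)** The rivals are distinct, and $\pi_0(A^e)\ge \exp(h-\delta)\,\pi_0(A)$ for all $e$.
- **(b)** $g_e\cdot g_f\equiv0$ for all but at most $n^{2-c}$ ordered pairs $e\ne f$.
- **(c)** $\int_0^t(g_e\cdot g_f)(x(s))\,ds\le\delta$ for all $e\ne f$ and $t\le T$.
- **(d)** $\int_0^T|g_e(x(t))|^2dt\le(1-\epsilon)v_*$ for all $e$, where $v_*=2\big(\sqrt{\log n}+\sqrt{\log n+h}\big)^2$.

Then every estimator of $A$ succeeds with probability tending to zero.

The constant $2$ in $v_*$ cannot be increased, since the argument of Section 4 would then contradict Theorem 1(2). Theorem 3 uses different hypotheses from the mutual information bound of [1]. It detects a few wrong coordinates even when almost all the entropy of $A$ has been learned.

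The expression $T_*$ agrees with the exact recovery boundary for $pk$ signals among $p^2$ Gaussian observations of variance $2L/T$ [11, 12]. Our task is to establish this boundary for a single trajectory with feedback and unknown covariance.

## 2. Preliminaries

For linear systems, replacing $x(t)$ by $\sqrt L\,x(t/L)$ lets us assume **$L=1$**. Let $\mathcal S$ be the set of matrices satisfying (A3) and (A4). Constants $C$ may depend on fixed parameters such as $\rho$ and $\epsilon$, but not on $p,k,a,T,A$. "With high probability" means with probability tending to one.

For $A\in\mathcal S$, differentiating $|e^{A^\top t}f|^2$ gives
$$e^{-t}|f|\le|e^{A^\top t}f|\le e^{-\rho t}|f|.$$
Hence the stationary covariance $\Sigma=\int_0^\infty e^{At}e^{A^\top t}dt$ satisfies
$$\tfrac12I\preceq\Sigma\preceq\tfrac1{2\rho}I.\tag{1}$$

Let $f$ be a unit vector and $I$ a time interval. Write $f\cdot x(t)=\int_{-\infty}^t(e^{A^\top(t-s)}f)\cdot db(s)$. Young's convolution inequality shows that the covariance operator of $f\cdot x$ on $L^2(I)$ has norm at most $\rho^{-2}$. Its trace is at most $|I|/(2\rho)$.

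For independent standard normals $\xi_j$ and weights $\lambda_j\ge0$, the inequality of [13, Lemma 1] gives
$$\mathbb P\Big(\Big|\sum_j\lambda_j(\xi_j^2-1)\Big|>2\|\lambda\|_2\sqrt z+2\|\lambda\|_\infty z\Big)\le2e^{-z}.$$
Diagonalizing the covariance operator therefore yields
$$\mathbb P\left(\Big|\int_I(f\cdot x)^2dt-|I|f^\top\Sigma f\Big|>\sqrt{\frac{2|I|z}{\rho^3}}+\frac{2z}{\rho^2}\right)\le2e^{-z}.\tag{2}$$

If $T/\log p\to\infty$, then with high probability, uniformly over $\mathcal S$,
$$\max_{j,j'}\sup_{t\le T}\Big|\int_0^tx_jx_{j'}\,ds-t\Sigma_{jj'}\Big|\le C\big(\sqrt{T\log p}+T/p\big)=o(T).\tag{3}$$
To see this, apply (2) with $z=4\log p$ to the directions of $\mathbf e_j\pm\mathbf e_{j'}$ and the intervals $[0,lT/p]$, $1\le l\le p$. Interpolate using monotonicity of $t\mapsto\int_0^t(f\cdot x)^2$, and polarize.

We use two further standard facts. The unit sphere of $\mathbb R^s$ has a $1/4$-net of size at most $9^s$, which determines norms of vectors and symmetric matrices within a factor two. A continuous local martingale starting at zero satisfies
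$$\mathbb P(N_T\ge y,\ \langle N\rangle_T\le\sigma^2)\le e^{-y^2/(2\sigma^2)}.\tag{4}$$

Let $\nu_A$ denote the stationary density.

**Lemma 4.** Let $A\in\mathcal S$, and take any finite list of matrices $A'\in\mathcal S$ with $\|A-A'\|_F\le1$. With probability at least $1-C/\sqrt{\log p}$ over $x(0)\sim\nu_A$, at least half the list satisfies
$$\nu_{A'}(x(0))\ge e^{-\sqrt{\log p}}\,\nu_A(x(0)).$$

*Proof.* Subtracting the two Lyapunov equations gives
$$\Sigma-\Sigma'=\int_0^\infty e^{At}\big[(A-A')\Sigma'+\Sigma'(A-A')^\top\big]e^{A^\top t}dt.$$
Thus $\|\Sigma-\Sigma'\|_F\le C$. By (1) and the formula for Gaussian relative entropy, $\mathrm{KL}(\nu_A\|\nu_{A'})\le C$. The negative part of $\log(\nu_A/\nu_{A'})$ has mean at most one, so its positive part has mean at most $C$. By Markov's inequality, each $A'$ fails with probability at most $C/\sqrt{\log p}$. Apply Markov's inequality again to the fraction that fail. ∎

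## 3. Proof of Theorem 3

We show that many rivals have posterior weight nearly as large as the truth. Local alternatives are a familiar obstruction to recovery [10, 14]. Here we count them by a truncated second moment argument for exponential martingales.

Condition on a value of $(A,x(0))$ satisfying (a) and (b). The moment estimates below are uniform in this value. Put
$$v=(1-\epsilon)v_*,\qquad \lambda=(1/2-h/v)_+.$$
Then $v\asymp\log n$. Since $\sqrt{v_*}/2-h/\sqrt{v_*}=\sqrt{2\log n}$, we have
$$\lambda^2v/2\le(1-\epsilon)\log n,\qquad 0\le(1/2-\lambda)v\le h.\tag{5}$$

Let $\tau$ be the infimum of the times at which some $\int_0^t|g_e|^2$ exceeds $v$, or some $\int_0^tg_e\cdot g_f$ with $e\ne f$ exceeds $\delta$, capped at $T$. On (c) and (d), $\tau=T$. Define
$$N_e=\int_0^\tau g_e\cdot db,\qquad V_e=\int_0^\tau|g_e|^2dt,\qquad Z_e=\exp(\lambda N_e-\lambda^2V_e/2),$$
and let $G_e=\{|N_e-\lambda V_e|\le v^{2/3}\}$.

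Since $V_e\le v$, Novikov's criterion gives $\mathbb EZ_e=1$. Under the law with density $Z_e$, the variable $N_e-\lambda V_e$ has mean zero and variance at most $v$. Chebyshev's inequality and (5) give, respectively,
$$\mathbb E[Z_e1_{G_e}]\ge1-v^{-1/3},\qquad Z_e1_{G_e}\le n^{1-\epsilon+o(1)}.\tag{6}$$

For $e\ne f$, the product $Z_eZ_f$ is a stochastic exponential multiplied by $\exp(\lambda^2\int_0^\tau g_e\cdot g_f)$. Its expectation is at most $\exp(\delta)$, and at most one when $g_e\cdot g_f\equiv0$. Hence $Y=n^{-1}\sum_eZ_e1_{G_e}$ satisfies
$$\mathbb EY\to1,\qquad \mathbb EY^2\le1+n^{-c}\exp(\delta)+n^{-\epsilon+o(1)}=1+o(1).$$
Thus $Y\ge1/2$ with high probability. By (6), at least $n^{\epsilon-o(1)}$ of the events $G_e$ then occur.

On $G_e\cap\{\tau=T\}$, Girsanov's formula shows that the posterior $\pi_T$ given the whole path satisfies
$$\log\frac{\pi_T(A^e)}{\pi_T(A)}\ge h-\delta+N_e-\frac{V_e}2\ge h-\delta-\Big(\frac12-\lambda\Big)v-v^{2/3}\ge-o(\log n).$$
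Summing over these rivals gives $\pi_T(A)\le n^{-\epsilon/2}$ with high probability. Finally, every estimator $\widehat A$ satisfies
$$\mathbb P\big(\widehat A=A,\ \pi_T(A)\le n^{-\epsilon/2}\big)
=\mathbb E\big[\pi_T(\widehat A)1\{\pi_T(\widehat A)\le n^{-\epsilon/2}\}\big]\le n^{-\epsilon/2}.\qquad∎$$

## 4. The lower bounds for linear systems

In each case we choose a prior on the class under which $\operatorname{sign}(A)$ determines $A$. We list rivals, use Lemma 4 to retain $n$ of them, and apply Theorem 3. This suffices because the minimax error is at least the Bayes error.

For Theorem 1(1), we may take $\epsilon\le1/4$ and $T=(1-2a-\epsilon)T_*$. Put $q=\lfloor p/2\rfloor$ and $A=-dI+B$, where $B$ is supported on rows $q+1,\dots,2q$ and columns $1,\dots,q$. Call the nonzero entries of $B$ edges.

The coordinates $x_1,\dots,x_q$ are independent scalar Ornstein–Uhlenbeck processes with rate $d$. Each rival deletes one edge $(i,j)$, so $g_e(x)=-B_{ij}x_j\mathbf e_i$.

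### Theorem 1(1) when $k<\log^4p$

Take $d=1-a$. Choose a uniformly random perfect matching between these rows and columns. Keep each edge independently with probability $1/2$, and give it weight $a$. Since $\|B\|\le a$ and $1-2a\ge\max\{\rho,1/2\}$, all resulting matrices lie in $\mathcal A$.

A particular matching with $r$ edges has probability $2^{-q}(q-r)!/q!$. With high probability $q/3\le r\le2q/3$. Deleting an edge then multiplies the prior probability by at least $q/3$. Lemma 4 gives (a) with
$$n=\lfloor q/6\rfloor,\qquad h=\log p,\qquad \delta=\sqrt{\log p}+O(1).$$
Distinct edges lie in distinct rows, so (b) and (c) hold.

Here $v_*\sim2(1+\sqrt2)^2\log p\sim a^2T_*/2$. Apply (2) to each scalar process, with $d$ in place of $\rho$ and $z=\log p+\log\log p$. With high probability,
$$\max_{j\le q}\|x_j\|_{L^2[0,T]}\le\sqrt{T/(2d)}+\sqrt{2z}/d.$$
Since $T/(dT_*)=1-(a+\epsilon)/d$, this implies
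$$\max_e\Big(\frac1{v_*}\int_0^T|g_e|^2dt\Big)^{1/2}
\le\sqrt{1-\frac{a+\epsilon}d}+\frac a{(1+\sqrt2)d}+o(1)
\le1-\frac\epsilon2+o(1).$$
This proves (d).

These matrices satisfy (A3) with $1/2$ in place of $\rho$. The argument is therefore uniform as $\rho\to0$, and also proves the converse in Theorem 1(3).

### Theorem 1(1) when $k\ge\log^4p$

Now $a\le k^{-1/2}\le\log^{-2}p$, so $T/\log p\to\infty$. Set
$$d=1-(\log p)^{-1/3},\qquad \kappa=\frac{k}{p\log^2p}.$$
Let the $q^2$ entries of $B$ be independent. Each equals $a$ or $-a$ with probability $\kappa/2$ apiece, and is zero otherwise.

The matrix Bernstein inequality [15, Theorem 1.6] gives
$$\mathbb P(\|B\|\ge t)\le2q\exp\Big(-\frac{t^2/2}{a^2q\kappa+at/3}\Big).$$
Since $ka^2\le1$, this tends to zero at $t=(1-d)/2$. By binomial tail bounds, with high probability every row has at most $k-1$ edges, and there are at least $q^2\kappa/2$ edges in total.

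Thus, with high probability, $A$ and all its single-edge deletions belong to $\mathcal A$. Condition the prior on $A\in\mathcal A$. This preserves high-probability events and probability ratios within $\mathcal A$.

A deletion multiplies the prior probability by $2(1-\kappa)/\kappa\ge p/k$. Hence (a) holds with $n=\lfloor q^2\kappa/4\rfloor$ and $h=\log(p/k)$. We have
$$\log n\sim\log(pk),\qquad \log n+h\sim2\log p,\qquad v_*\sim a^2T_*/2.$$
At most $nk\le n^{5/3}$ pairs of rivals share a row, which proves (b).

For $j,j'\le q$, we have $\Sigma_{jj'}=1\{j=j'\}/(2d)$. Since $a^2T=O(\log p)$, estimate (3) proves (c). It also gives $\int_0^T|g_e|^2\le(1+o(1))a^2T/2$, which proves (d). ∎

### The converse in Theorem 2

Put $a=\underline a/\sqrt p$, and take $T=(8-\epsilon)(1-4\underline a)a^{-2}\log p$ with $\epsilon<8$. Choose a fixed $\gamma>0$ so small that $\rho'=1-(4+2\gamma)\underline a$ satisfies
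$$\rho'\ge\rho,\qquad 8\rho'>(8-\epsilon)(1-4\underline a).$$
Let $W$ have zero diagonal and independent uniform signs elsewhere. Set
$$A=-\big(1-(2+\gamma)\underline a\big)I+aW,$$
conditioned on $\|W\|\le(2+\gamma)\sqrt p$. These matrices belong to the dense class and satisfy (A3) with $\rho'$.

A square matrix of independent uniform signs has norm $(2+o(1))\sqrt p$ with high probability [16]. Removing its diagonal changes the norm by at most one. Thus, with high probability, every single sign flip of $W$ has the same prior probability as $W$.

By (1), each row of $\Sigma$ has at most $C\log^2p$ entries exceeding $1/\log p$ in absolute value. Greedy selection gives a set $\mathcal J$ of $\lfloor p/(C\log^2p)\rfloor$ indices such that $|\Sigma_{jj'}|\le1/\log p$ for distinct $j,j'\in\mathcal J$.

Use as rivals the flips of entries $(i,j)$ with $j\in\mathcal J$ and $i\ne j$. Lemma 4 gives (a) with $h=0$ and $n=p^{2-o(1)}$, so $v_*\sim16\log p$. Now $g_e=-2A_{ij}x_j\mathbf e_i$. At most $np\le n^{5/3}$ pairs share a row, proving (b). Estimate (3) and the choice of $\mathcal J$ prove (c). Finally,
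$$\int_0^T|g_e|^2dt\le(2+o(1))a^2T/\rho',$$
which proves (d) by the choice of $\gamma$. ∎

## 5. Two estimators for one row

Fix $A\in\mathcal S$, a row $i$, and a deterministic set $U$ containing the support of that row. Write $s=|U|$, and let $\beta\in\mathbb R^U$ be the row. Then
$$dx_i=\beta\cdot x_U\,dt+db_i,\qquad|\beta|\le1.$$

### 5.1 Least squares

Let $Q=\int_0^Tx_Ux_U^\top dt$, which is almost surely invertible. Define
$$\widehat\beta^U=Q^{-1}\int_0^Tx_U\,dx_i,\qquad \psi(r)=\frac{r^2}{4(1+r)}.$$
The function $\psi$ is a large deviation rate for the scalar Ornstein–Uhlenbeck estimator [17]. We show that it controls every system in $\mathcal S$.

**Lemma 5.** For all $T>0$ and $r,\epsilon\in(0,1]$,
$$\mathbb P(|\widehat\beta^U-\beta|\ge r)\le\Big(\frac{2000}{\epsilon\rho^2}\Big)^se^{-(1-\epsilon)T\psi(r)}.$$

*Proof.* Put $M=\int_0^Tx_U\,db_i$. We first show that, for fixed $w\in\mathbb R^U$ and $y\ge0$,
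$$\mathbb P(w\cdot M-w^\top Qw\ge-y)\le\sqrt2\,e^{y-T\psi(|w|)}.\tag{7}$$

Extend $w$ by zeros to $\mathbb R^p$, and set
$$\lambda=\frac{2+|w|}{2+2|w|},\qquad c=2\lambda-\lambda^2,\qquad A'=A+\lambda\mathbf e_iw^\top,\qquad L'=1+\lambda|w|.$$
Girsanov's theorem gives
$$\mathbb Ee^{\lambda(w\cdot M-w^\top Qw)}=\mathbb E'e^{-cw^\top Qw/2},$$
where under $\mathbb E'$ the drift matrix is $A'$ and the initial law is unchanged.

Let $P(t)\succeq0$ be the global solution of the standard control Riccati equation
$$\dot P=A'^\top P+PA'-P^2+cww^\top,\qquad P(0)=0.$$
By Itô's formula,
$$\exp\Big(-\tfrac12x(t)^\top P(T-t)x(t)-\tfrac12\int_0^{T-t}\operatorname{tr}P-\tfrac c2\int_0^t(w\cdot x)^2\Big)$$
is a bounded martingale under $\mathbb E'$. Therefore
$$\mathbb E'e^{-cw^\top Qw/2}\le\exp\Big(-\tfrac12\int_0^T\operatorname{tr}P\Big).$$

Since $\|A'\|\le L'$ and $P\succeq0$,
$$\frac d{dt}\operatorname{tr}P\ge c|w|^2-2L'\operatorname{tr}P-(\operatorname{tr}P)^2.$$
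The corresponding scalar equation, started at zero, has solution $\dot\phi/\phi$, where
$$\phi(t)=e^{-L't}\Big(\cosh\mu t+\frac{L'}\mu\sinh\mu t\Big),\qquad \mu=\sqrt{L'^2+c|w|^2}=1+|w|.$$
Scalar comparison bounds the expectation by
$$\phi(T)^{-1/2}\le\sqrt2e^{-(\mu-L')T/2}=\sqrt2e^{-T\psi(|w|)}.$$
Markov's inequality and $\lambda\le1$ prove (7).

Next we discretize. By (2) with $z=T/8$ and a $1/4$-net,
$$\mathbb P(\|Q\|>3T/\rho^2)\le2\cdot9^se^{-T/8}\le2\cdot9^se^{-T\psi(r)}.\tag{8}$$
Put $\eta=\epsilon\rho^2/148$. Take an $\eta r$-net of the ball of radius $2r$ in $\mathbb R^U$, with at most $(5/\eta)^s$ points.

Suppose $\|Q\|\le3T/\rho^2$ and the error $\Delta=Q^{-1}M$ has norm at least $r$. Set $w_*=r\Delta/|\Delta|$. Choose a net point $w$ within $\eta r$ of $w_*+\eta rM/|M|$. Then $|w-w_*|\le2\eta r$, and
$$w\cdot M\ge w_*\cdot M\ge w_*^\top Qw_*\ge w^\top Qw-18\eta r^2T/\rho^2.$$
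Moreover, $r^2\le8\psi(r)$ and $\psi(|w|)\ge(1-4\eta)\psi(r)$. By (7), a union bound over such net points gives probability at most $\sqrt2(5/\eta)^se^{-(1-\epsilon)T\psi(r)}$. Adding (8) completes the proof. ∎

### 5.2 Removing the dimension factor

The factor exponential in $s$ in Lemma 5 is too costly when $k\gg\log p$. We remove it for linear functionals by repeatedly correcting an estimate on fresh stretches of the path. The construction is related to sequential debiasing [18] and higher-order bias correction [19].

Put $\omega=\sqrt{\log\log p}$.

**Lemma 6.** Fix $\rho,\epsilon>0$, and let $p\ge p_0(\rho,\epsilon)$. Suppose $k\le p$, $s\le2k$ and $T\ge k\log p$. There is an estimator $\widetilde\beta^U$ such that, for every unit vector $v$ and every $u\in[\tfrac12\log p,\,6k\omega]$,
$$\mathbb P\Big(v\cdot(\widetilde\beta^U-\beta)\ge2(1+\epsilon)\sqrt{u/T}\Big)\le2e^{-u}.$$

*Proof.* **Construction.** Fix $\gamma\in(0,1/4)$ with $(1-2\gamma)^{-1/2}<1+\epsilon$. Set
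$$J=\Big\lceil\frac{4\log p}{\log\log p}\Big\rceil,\qquad \ell=\frac{\gamma T}{2J}.$$
Take $I_0=[0,\gamma T]$, followed by intervals $I_1,\dots,I_J$, each preceded by a gap of length $\ell$. Let $|I_j|=\ell$ for $1\le j<J$. The last interval uses the remaining time, so $|I_J|\ge(1-2\gamma)T$.

Write
$$\widehat\Sigma_j=\frac1{|I_j|}\int_{I_j}x_Ux_U^\top dt,\qquad M_j=\frac1{|I_j|}\int_{I_j}x_U\,db_i,\qquad \Gamma=\widehat\Sigma_0.$$
Starting from $\beta^{(0)}=0$, compute
$$\beta^{(j)}=\beta^{(j-1)}+\Gamma^{-1}\Big(\frac1{|I_j|}\int_{I_j}x_U\,dx_i-\widehat\Sigma_j\beta^{(j-1)}\Big).$$
Output $\widetilde\beta^U=\beta^{(J)}$.

Let $\Sigma_U$ be the covariance of $x_U$, and put $K=I-\Gamma^{-1}\Sigma_U$. The errors $\Delta_j=\beta^{(j)}-\beta$ satisfy
$$\Delta_j=K\Delta_{j-1}+\Gamma^{-1}\big(M_j-(\widehat\Sigma_j-\Sigma_U)\Delta_{j-1}\big).\tag{9}$$

**Norm bounds.** Define $D=k\omega$, $\eta=\sqrt{D/T}$ and $\zeta=\sqrt J\,\eta$. Then
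$$\eta^2\le\omega/\log p,\qquad \zeta^2\le5/\omega\to0,\qquad \ell/D=\gamma/(2\zeta^2)\to\infty.$$
The assumed range of $u$ gives $D\ge(\log p)/12$, so also $\ell/\log p\to\infty$.

Apply (2) and then (4) on a $1/4$-net, with tail exponent $20D$. The net has at most $9^{2k}\le e^{5D}$ points. We obtain an event $\mathcal G$, of probability at least $1-CJe^{-2u}$, on which
$$\|\widehat\Sigma_j-\Sigma_U\|+|M_j|\le C\sqrt{D/|I_j|}\qquad(0\le j\le J).$$
On $\mathcal G$, (1) gives $\|\Gamma^{-1}\|\le3$ and $\|K\|\le C\eta$. Equation (9) then gives $|\Delta_j|\le C\zeta(1+|\Delta_{j-1}|)$. Since $|\Delta_0|\le1$, induction yields
$$|\Delta_j|\le C\zeta\le1\qquad(j\ge1).\tag{10}$$

**Directional bounds.** Let $j\ge1$, and let $f,g$ be measurable at the start $t_0$ of the gap preceding $I_j$. We claim that on $\mathcal G$, outside an event of probability $Ce^{-2u}$,
$$|f^\top(\widehat\Sigma_j-\Sigma_U)g|\le C|f||g|\sqrt{u/|I_j|},\qquad |f\cdot M_j|\le C|f|\sqrt{u/|I_j|}.\tag{11}$$

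The second bound follows from (4). For the first, start a solution $x'$ at time $t_0$ from an independent stationary state, and drive it by the same Brownian motion. Then $x'$ is stationary and independent of $f,g$.

The difference $x(t_0)-x'(t_0)$ has law $N(0,2\Sigma)$. Its squared norm is at most $C(p+u)$, except with probability $e^{-2u}$. On that event,
$$\int_{I_j}|x-x'|^2dt\le C(p+u)e^{-2\rho\ell}\le1.$$
For a unit vector $f$, apply (2) conditionally to $f\cdot x'_U$ with $z=2u$. Replacing $x'$ by $x$ changes its squared $L^2(I_j)$ norm by at most $2\|f\cdot x'_U\|_{L^2(I_j)}+1\le C\sqrt{|I_j|}$. This proves the first bound for $g=f$. Normalization and polarization prove it in general.

**The final error.** Put $f_j=\Gamma^{-1}(K^\top)^{J-j}v$. These vectors are measurable at the end of $I_0$, and on $\mathcal G$ they satisfy $|f_j|\le3(C\eta)^{J-j}$. Iterating (9) gives
$$v\cdot\Delta_J=v^\top K^J\Delta_0+\sum_{j=1}^J\Big(f_j\cdot M_j-f_j^\top(\widehat\Sigma_j-\Sigma_U)\Delta_{j-1}\Big).$$

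For large $p$, we have $C\eta\le(\log p)^{-1/4}$. The initial term is therefore at most
$$(C\eta)^J\le C\sqrt{p\omega/T}\,(\log p)^{1/4}/p=o(T^{-1/2}).$$

Apply (11) with $f=f_j$ and $g=\Delta_{j-1}$. The terms with $j<J$ sum to at most
$$C\eta\sqrt{u/\ell}\le C\zeta\sqrt{u/T}.$$
By (10) and (11), the covariance term with $j=J$ is also at most $C\zeta\sqrt{u/T}$.

Only $f_J\cdot M_J$ remains. On $\mathcal G$, its quadratic variation is
$$\frac{f_J^\top\widehat\Sigma_Jf_J}{|I_J|}\le\frac{v^\top\Sigma_U^{-1}v+C\eta}{(1-2\gamma)T}\le\frac{2+o(1)}{(1-2\gamma)T}.$$
By (4), outside a further event of probability $e^{-u}$, it is at most $(2+o(1))\sqrt{u/((1-2\gamma)T)}$.

The total exceptional probability is at most $e^{-u}+CJe^{-2u}\le2e^{-u}$. All the $o(1)$ terms are uniform, so the choice of $\gamma$ proves the lemma. ∎

## 6. The upper bounds

### Proof of Theorem 1(2) and (3)

It suffices to treat $T=(1+\epsilon)^3(1+a)T_*$ for each fixed $0<\epsilon\le1/10$. Note that $T\ge k\log p$. Put
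$$\Lambda_0=2\log p,\qquad\Lambda_1=\log(pk),\qquad \theta_0=2\sqrt{\Lambda_0/T_*},\qquad\theta_1=2\sqrt{\Lambda_1/T_*}.$$
Since $1\le\Lambda_0/\Lambda_1\le2$,
$$\theta_0+\theta_1=a,\qquad\theta_1\le\theta_0\le0.6a,\qquad\theta_0^2+\theta_1^2\le\frac{3a^2}{(1+\sqrt2)^2}<(0.72a)^2.\tag{12}$$

**The estimator.** For each row we run a tournament of pairwise tests, in the tradition of Le Cam and Birgé [20]. The candidates are the vectors in $\{0,\pm1\}^p$ with at most $k$ nonzero entries.

For distinct candidates $\sigma,\sigma'$, let $U$ be the union of their supports, and let $m$ be the number of coordinates where they differ. Use
$$\bar\beta=\begin{cases}\widehat\beta^U&\text{if }m\log p>k\omega,\\ \widetilde\beta^U&\text{otherwise.}\end{cases}$$
Say that $\sigma$ beats $\sigma'$ if
$$\sum_{j\in U}\operatorname{sign}(\sigma_j-\sigma'_j)\big(\bar\beta_j-\theta_0(\sigma_j+\sigma'_j)\big)>0.\tag{13}$$
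This statistic is antisymmetric, so at most one candidate beats all the others. Output that candidate if it exists, and an arbitrary candidate otherwise.

**One comparison.** Let $\sigma$ be the true sign pattern. Among the $m$ disagreements with $\sigma'$, let $m_0$ have $\sigma_j=0$ and let $m_1$ have $\sigma_j\ne0$. Both counts are at most $k$.

Replace $\bar\beta$ by $\beta$ in (13). A disagreement of the first kind contributes $\theta_0$. One of the second kind contributes at least $a-\theta_0=\theta_1$. Consequently, if $\sigma$ fails to beat $\sigma'$, then
$$v\cdot(\bar\beta-\beta)\ge r,\qquad\text{where}\quad v=\frac{\operatorname{sign}(\sigma'-\sigma)}{\sqrt m},\quad r=\frac{m_0\theta_0+m_1\theta_1}{\sqrt m}.\tag{14}$$
By (12), Cauchy–Schwarz and $ka^2\le1$,
$$r\le\min\{0.6a\sqrt m,\ 0.72\}.\tag{15}$$

Define
$$u=(1+a)T_*\psi(r),\qquad H=(1+m_0)\log p+m_1\log k.$$
We claim that
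$$\tfrac12m\log p\le u\le3m\log p,\qquad u\ge H.\tag{16}$$

Indeed,
$$\frac{T_*r^2}4=\frac{(m_0\sqrt{\Lambda_0}+m_1\sqrt{\Lambda_1})^2}m
=H+(m-1)\log p-\frac{m_0m_1}m\big(\sqrt{\Lambda_0}-\sqrt{\Lambda_1}\big)^2.$$
The middle expression lies between $m\log p$ and $2m\log p$. Together with (15), this proves the first part of (16).

For the second part, use
$$\frac{m_0m_1}m\le\frac{m-1}2,\qquad\big(\sqrt{\Lambda_0}-\sqrt{\Lambda_1}\big)^2\le0.2\log p,\qquad H\le(m+1)\log p.$$
These inequalities give
$$u\ge\frac{1+a}{1+r}\Big(1+0.9\,\frac{m-1}{m+1}\Big)H.$$
By (15) and $a\le1/4$, we have $r\le a$ for $m\le2$, $r\le0.45$ for $3\le m\le8$, and $r\le0.72$ for $m\ge9$. In every case,
$$r\le\max\Big\{a,\ 0.9\,\frac{m-1}{m+1}\Big\}.$$
Hence $u\ge H$, proving (16).

We now show that (14) has probability at most $2e^{-(1+\epsilon)u}$ for large $p$.

- If $m\log p>k\omega$, then $k\le2u/\omega=o(u)$. Lemma 5 bounds the probability by
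$$\Big(\frac{2000}{\epsilon\rho^2}\Big)^{2k}\exp\big(-(1-\epsilon)(1+\epsilon)^3u\big)\le e^{-(1+\epsilon)u}.$$

- Otherwise, $u'=(1+\epsilon)u$ lies in the range of Lemma 6, by (16). That lemma gives the required bound because
$$2(1+\epsilon)\sqrt{u'/T}=2\sqrt{\psi(r)}\le r.$$

**Union bound.** Over all $p$ rows, the number of competitors with given $(m_0,m_1)$ is at most
$$p(2p)^{m_0}(2k)^{m_1}=2^me^H.$$
By (16), the total error probability is at most
$$2\sum_{m\ge1}(m+1)2^mp^{-\epsilon m/2}\longrightarrow0,$$
uniformly over $\mathcal A$. This proves part (2).

For part (3), use least squares in every comparison. The prefactor in Lemma 5 is then $e^{o(\log p)}=e^{o(u)}$, and the same union bound applies. ∎

### Achievability in Theorem 2

Put $a=\underline a/\sqrt p$. It suffices to treat $T=8(1+\epsilon)^3a^{-2}\log p$ for each fixed $\epsilon>0$.

Apply Lemma 6 to each row with $k=p$, $U=\{1,\dots,p\}$, $v=\pm\mathbf e_j$ and $u=2(1+\epsilon)\log p$. Except with probability at most $4p^{-2\epsilon}$, every entry is estimated with error less than $a$. Taking signs recovers all off-diagonal entries. The diagonal entries are negative by (A3). ∎

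Given the required path integrals, the dense estimator runs in polynomial time. The tournament takes time $p^{O(k)}$, which is polynomial for fixed $k$. We make no efficiency claim for intermediate sparsity.
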